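# Belief Propagation for k-Coloring down to the Spectral Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan, Mossel and Vilenchik proved that Belief Propagation (BP), started near the uniform fixed point, 3-colors a class of regular expanders with probability Ω(1/n). Their theorem requires a sufficiently large degree and a spectral ratio of 0.01. We extend it to any number k of colors and any spectral ratio below 1. If each vertex has d neighbors in every other color class, then plain BP succeeds for d ≥ k². Damped BP succeeds for d ≥ 4(k−1), under a condition on the negative eigenvalues alone. This is exactly the range in which the planted eigenvalue leaves the bulk of the spectrum. For three colors, perturbing the two ends of a single edge gives success with probability one. We also show that BP recovers almost all of the planted coloring in the Alon–Kahale model with large constant average degree, where the degrees are irregular.

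## 1 Introduction and Results

### 1.1 Message Passing Algorithms

Belief Propagation is a fixed point iteration that computes marginals exactly on trees and serves as a heuristic on other graphs. Applied to graph coloring [7], it has a trivial fixed point at which every vertex regards all colors as equally likely. One starts close to this point and hopes that the iteration will break the symmetry and settle on a coloring.

It is well understood why the trivial fixed point can be unstable: the derivative of BP there is a multiple of the non-backtracking matrix. It is harder to say where the iteration goes next. The first rigorous answer for coloring on graphs with cycles is due to Coja-Oghlan, Mossel and Vilenchik [10]. Their argument needs a very large degree, so that BP passes from the linear regime to an almost frozen state in two steps. At small degrees no such jump occurs, and the nonlinear iteration itself has to be understood. The present paper does this.

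### 1.2 Belief Propagation and Spectral Techniques

Let k ≥ 3 and d ≥ 1 be integers, and put D = (k−1)d. Consider the following conditions on a graph G = (V,E) with adjacency matrix A and a partition $V_1,\dots,V_k$ of V.

- **R1.** Each $V_i$ is independent, and each $v\in V_i$ has exactly d neighbors in $V_j$ for every $j\ne i$.
- **R2.** $\|A\xi\|\le\varepsilon d\|\xi\|$ for all $\xi\perp \mathbf 1_{V_1},\dots,\mathbf 1_{V_k}$.
- **R2⁻.** $\langle A\xi,\xi\rangle\ge-\varepsilon d\|\xi\|^2$ for all $\xi\perp \mathbf 1_{V_1},\dots,\mathbf 1_{V_k}$.

We call G *(k,d,ε)-regular* if R1 and R2 hold, and *one-sided (k,d,ε)-regular* if R1 and R2⁻ hold. By R1, the vectors $\mathbf 1_{V_i}-\mathbf 1_{V_j}$ are eigenvectors with eigenvalue −d. The main theorem of [10] says that BP colors a (3,d,0.01)-regular graph with probability Ω(1/n), provided that d exceeds an unspecified constant and $n\ge n_0(d)$.

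The algorithm `BPCol` is described in Section 2. Its parameters are a step size θ, the size δ of the initial perturbation, and the number $t^*$ of iterations. The choice θ = 1 gives the update rule of [10], and θ < 1 gives its damped version. Put
$$\pi_k=\frac{(k-1)!}{(k-1)^{k-2}},\qquad\text{so that }\pi_3=1 .$$

**Theorem 1.** *For all k ≥ 3 and 0 < ε < 1 there is C > 0 with the following property. Let G have n vertices, let $0<\delta\le n^{-C\log d}$ and $t^*\ge C\log(1/\delta)$, and assume that either*

*(a) $d\ge k^2$, G is (k,d,ε)-regular, and θ = 1; or*

*(b) $d\ge 4(k-1)$, G is one-sided (k,d,ε)-regular, and θ = 1/d.*

*Then `BPCol` outputs the coloring $V_1,\dots,V_k$, up to a permutation of the colors, with probability at least $\pi_k$.*

No relation between n and d is assumed. For k = 3 the algorithm never fails, and the degree conditions read d ≥ 9 and d ≥ 8. For fixed k and ε, a run with the largest permitted δ takes $O(|E|\log n\log d)$ operations on real numbers.

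The bounds on ε and d are sharp in the following sense.

- At ε = 1 the graph need not determine the coloring. Join two elements of $[k]^2$ if they differ in both coordinates, and replace each vertex by an independent set of size d/(k−1). The resulting graph is (k,d,1)-regular with respect to both coordinate colorings.
- The condition d ≥ 4(k−1) is equivalent to $d>2\sqrt{D-1}$. For smaller d we have $d<2\sqrt{D-1}$, so by the Alon–Boppana bound [22] only finitely many graphs are (k,d,ε)-regular with ε < 1.

`BPCol` perturbs the uniform messages at k−1 seed vertices. One can instead perturb all vertices independently, as in [10].

**Theorem 2.** *Under the hypotheses of Theorem 1, and for $n\ge n_0(k,\varepsilon)$, `BPCol` with the independent initialization of Remark 6 succeeds with probability at least $c\,n^{-(k-1)/2}$ in case (a), and at least c in case (b). Here c = c(k,ε) > 0.*

For k = 3, case (a) is the theorem of [10] for the same algorithm. It now holds for every d ≥ 9 and every ε < 1, with $n_0$ independent of d.

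Let $G^{\rm eq}_{n,d,k}$ consist of k classes of size n/k, with an independent uniformly random d-regular bipartite graph between any two classes. We write "w.h.p." for "with probability tending to 1 as n → ∞".

**Corollary 3.** *Fix k ≥ 3 and d ≥ 4(k−1). For a suitable C = C(k), w.h.p. the conclusion of Theorem 1 holds for $G^{\rm eq}_{n,d,k}$ with θ = 1/d. If $d\ge k^2$, it also holds with θ = 1.*

The first open problem in [10] asks for an analysis in the planted model of Alon and Kahale [2]. In this model $G^{\rm plant}_{n,d,k}$ there are again k classes of size n/k, but any two vertices of different classes are joined independently with probability dk/n. As in [2], we first discard the edges at vertices of unusually high degree.

**Theorem 4.** *For every k ≥ 3 there are $C,c,d_0>0$ such that for fixed $d\ge d_0$ the following holds w.h.p. Obtain G′ from $G^{\rm plant}_{n,d,k}$ by deleting all edges at vertices of degree greater than 2D. Let θ = 1, $\delta=n^{-C\log d}$ and $t^*\ge C\log(1/\delta)$. Then with probability at least $\pi_k-Cd^{-1/8}$, the output of `BPCol` on G′ agrees with the planted coloring, up to a permutation of the colors, on all but $e^{-cd}n$ vertices.*

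An error of the form $e^{-\Theta(d)}n$ is unavoidable, since about $e^{-D}n$ vertices are isolated. Theorem 4 does not assert that the output is a proper coloring. Turning such an approximation into one is the task of the combinatorial phases of the algorithm in [2].

### 1.3 Related Work

The closest earlier work is [10], from which we take the plan of comparing BP with its linearization while the messages are small. The main new ingredient is an invariant cone for the exact nonlinear iteration (Proposition 10). A mixed norm then allows us to follow an orbit in this cone on an arbitrary graph (Proposition 11).

Decelle, Krzakala, Moore and Zdeborová [11] predicted the behavior of BP on sparse block models from an uninformative start. The rigorous results known to us either linearize BP [1, 6], as suggested in [14], or start it from a separately computed estimate [12, 20, 23]. Most recently, Hopkins, Hua, Mohanty, Rajaraman and Steurer [13] proved that for two communities BP is optimally accurate when it is started from the second non-backtracking eigenvector. Those results reach optimal thresholds or optimal accuracy in models with Poisson degrees, which Theorem 4 does not. On the other hand, our initialization involves no estimate of the coloring. Ben-Shimon and Vilenchik [4] analyze discrete message passing for planted coloring, starting from an almost correct coloring. For dense models, Li, Fan and Wei [16] analyze approximate message passing from a random start.

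Equitable models were studied in [8] and by Bandeira, Banks, Kunisky, Moore and Wein [3]. The latter identify $d=2\sqrt{D-1}$ as the Kesten–Stigum threshold of $G^{\rm eq}_{n,d,k}$, and conjecture that a slightly noisy version of the model is computationally hard below it. The noise matters, because in the exact model linear algebra can detect the planted eigenvectors at any degree. Corollary 3 shows that BP finds the coloring at every degree above this threshold. Our graphs can of course be colored by spectral methods, and other algorithms apply to more general one-sided expanders [9]. As in [10], the object of study here is BP itself.

## 2 The Belief Propagation Algorithm for k-Coloring

Let $\mathcal A$ be the set of directed edges, or arcs, of G. Each arc v→w carries a probability distribution $\eta_{v\to w}$ on the colors. The update rule is
$$\eta^a_{v\to w}(t+1)\ \propto\ \eta^a_{v\to w}(t)^{1-\theta}\prod_{u\in N(v)\setminus w}\bigl(1-\eta^a_{u\to v}(t)\bigr)^{\theta}.\tag{2.1}$$
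Damping is a standard device [21], and it does not change the positive fixed points. Let $e_1,\dots,e_k$ be the unit vectors of $\mathbb R^k$, and put $p_a=e_a-\frac1k\mathbf 1$.

**Algorithm 5.** `BPCol`$(G,\theta,\delta,t^*)$

1. Choose $v_1$ with probability proportional to its degree. Choose $v_2,\dots,v_{k-1}$ independently and uniformly from $N(v_1)$. Put $x^0_v=\sum_{a:\,v_a=v}(e_a-e_k)$ and
$$x_v=x^0_v-\frac{\sum_u\omega_ux^0_u}{\sum_u\omega_u},$$
where $\omega_u$ is the number of non-backtracking walks with $t^*+1$ edges that start at u. Set $\eta^a_{v\to w}(0)\propto\exp(\delta x_v^a)$.
2. Apply (2.1) $t^*$ times, to all arcs in parallel.
3. Give each vertex v a color a that minimizes $\sum_{u\in N(v)}\eta^a_{u\to v}(t^*)$.

On a regular graph ω is constant, so Step 1 just subtracts the mean. This suppresses an oscillation in which all vertices favor the same color. The proof shows that the subtraction is unnecessary in the damped case.

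**Remark 6.** The *independent initialization* uses $x_v=p_{a(v)}$, where the colors a(v) are independent and uniform, and subtracts nothing. For k = 3 this is the initialization of [10], up to a constant factor in δ. The values $\delta=\exp(-\log^3n)$ and $t^*=\lceil\log^4n\rceil$ used there satisfy our hypotheses for large n.

**Remark 7.** In Theorem 1 the algorithm succeeds whenever the seeds lie in distinct classes. Trying all $D^{k-2}$ choices of $v_2,\dots,v_{k-1}$ for one $v_1$ therefore gives a deterministic algorithm for every k.

## 3 Proof of Theorems 1 and 2

### 3.1 Preliminaries and Notation

Throughout this section we assume (a) or (b). Constants in O(·) and Ω(·) depend only on k and ε.

Let $W=\{y\in\mathbb R^k:\sum_a y^a=0\}$, with Euclidean norm $|\cdot|$, and let P be the orthogonal projection onto W. We write $\eta^a_{v\to w}\propto\exp(h^a_{v\to w})$ with $h\in W^{\mathcal A}$. Define linear operators by
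$$(Sx)_{v\to w}=x_v,\qquad(Tx)_{v\to w}=x_w,\qquad (Bh)_{v\to w}=\sum_{u\in N(v)\setminus w}h_{u\to v}.$$
They act on W-valued vectors coordinatewise. We write $p\in W^V$ for the vector that equals $p_i$ on $V_i$.

Define $f,g:W\to W$ by
$$f(y)=P\Bigl(\log\sum_{b\ne a}e^{y^b}\Bigr)_{a\in[k]},\qquad g(y)=f(y)+\frac y{k-1},$$
and apply them to each arc separately. We have f(0) = 0, and the derivative of f at 0 is −1/(k−1). The first and second derivatives of f are bounded on all of W. Hence
$$|f(y)-f(y')|=O(|y-y'|),\qquad |g(y)-g(y')|=O\bigl((|y|+|y'|)\,|y-y'|\bigr).\tag{3.1}$$
The algorithm starts from h(0) = δSx and iterates the map
$$\Phi(h)=(1-\theta)h+\theta Bf(h)=Lh+\theta Bg(h),\qquad L=(1-\theta)I-\frac{\theta}{k-1}B.\tag{3.2}$$

Let μ > μ′ be the roots of $z^2-dz+D-1$. For integers d ≥ 4(k−1), the discriminant $d(d-4(k-1))+4$ is at least $d^2/(4(k-1)^2)$. Therefore
$$\mu+\mu'=d,\qquad \mu\mu'=D-1,\qquad \frac d2+\frac d{4(k-1)}\le\mu\le d,\qquad 1\le\mu'\le2(k-1).\tag{3.3}$$
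Put $\Lambda=1-\theta+\theta\mu/(k-1)$. In both cases (a) and (b),
$$1+\frac1{4(k-1)}\le\Lambda\le d,\qquad \theta D=O(\Lambda).\tag{3.4}$$

Let $\mathcal E$ be the space of those h for which $h_{v\to w}$ depends only on the classes of v and w. By R1, both B and its transpose preserve $\mathcal E$. Write $h=h^\parallel+h^\perp$ with $h^\parallel\in\mathcal E$ and $h^\perp\perp\mathcal E$, and define
$$\|h\|_*=\|h^\parallel\|_\infty+\|h^\perp\|_2 .$$
Here $\|h\|_\infty=\max_e|h_e|$ and $\|h\|_2^2=\sum_e|h_e|^2$. Clearly $\|h\|_\infty\le\|h\|_*\le2\|h\|_2$.

**Lemma 8.** *(i) If Y is a polynomial in B, then $\|Yh\|_*\le k\|Y\|_{2\to2}\|h\|_*$.*

*(ii) If $z\in\mathcal E$, then $\|g(h)-g(z)\|_*=O\bigl((\|h\|_*+\|z\|_*)\|h-z\|_*\bigr)$.*

*Proof.* The operator Y preserves $\mathcal E$ and $\mathcal E^\perp$. Each of the k(k−1) types of arcs occurs nd/k times. So on $\mathcal E$ we have $\|h\|_\infty\le(nd/k)^{-1/2}\|h\|_2\le k\|h\|_\infty$, which gives (i).

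For (ii), apply (3.1) to $g(h^\parallel)-g(z)\in\mathcal E$ in the maximum norm, and to $g(h)-g(h^\parallel)$ in the 2-norm. ∎

Finally, the *margin* of h on an arc v→w with $v\in V_i$ is $h^i_{v\to w}-\max_{c\ne i}h^c_{v\to w}$. Let mar(h) be the minimum of the margin over all arcs.

### 3.2 Outline of the Analysis

We compare h(t) with an exact orbit of Φ that is symmetric in the colors. This orbit starts on the ray spanned by
$$r=(S+T/\mu)p\in\mathcal E,\qquad\text{which satisfies }\|r\|_*\le2.$$
For $x\in W^V$ let $\bar x$ be the mean of x, and let $\bar x_i$ be its mean on $V_i$. Given 0 < κ ≤ 1/2, call x *κ-feasible* if, for some numbering of the classes, the following hold.

- **F1.** $|x_v|\le3$ for all v, and in case (a) also $\bar x=0$.
- **F2.** There is ν ≥ 1/n such that $|\bar x_i-\bar x-\nu p_i|\le\kappa\nu$ for all i.

These conditions imply ν = O(1). Put $c_+=\mu/(\mu-\mu')$, so that $1\le c_+\le 2(k-1)$. The first proposition describes the linear part of Φ.

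**Proposition 9.** *There are $q=q(k,\varepsilon)\in(1/2,1)$ and Γ with $\Lambda\le\Gamma\le q^3\Lambda^2$ such that the following hold.*

- **S1.** $Lr=\Lambda r$.
- **S2.** *$\|L^th\|_*=O(\Gamma^t)\|h\|_*$ for all h.*
- **S3.** *If x is κ-feasible, then $\|L^t(Sx-c_+\nu r)\|_*\le\bigl(2\kappa+O(n^2q^t)\bigr)c_+\nu\Lambda^t$.*

The second says that on the symmetric orbit the margin keeps growing at the rate Λ, however large the messages become.

**Proposition 10.** *For all ρ > 0 and t ≥ 0 we have $\Phi^t(\rho r)\in\mathcal E$ and $\operatorname{mar}(\Phi^t(\rho r))\ge\rho\Lambda^t/2$.*

The third transfers this growth to the actual messages. Put $m_0=2+2\log k$.

**Proposition 11.** *There are κ, C > 0, depending only on k and ε, such that if x is κ-feasible and $\delta\le n^{-C\log d}$, then $\operatorname{mar}(h(t))\ge m_0$ for some $t\le C\log(1/\delta)$.*

**Proposition 12.** *For every κ, the vector x of Algorithm 5 is κ-feasible with probability at least $\pi_k$. For κ = κ(k,ε) and $n\ge n_0(k,\varepsilon)$, the vector x of Remark 6 is κ-feasible with probability $\Omega(n^{-(k-1)/2})$ in case (a), and Ω(1) in case (b).*

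These propositions are proved in Sections 3.3–3.6. Once the margin is large, it stays large.

**Lemma 13.** *If $\operatorname{mar}(h)=m\ge m_0$, then $\operatorname{mar}(\Phi(h))\ge5m/4$.*

*Proof.* Let $v\in V_i$, and let $m_u$ be the margin on u→v. If $u\in V_c$, then $\eta^i_{u\to v}\le e^{-m_u}\eta^c_{u\to v}$. Hence
$$\log(1-\eta^i_{u\to v})\ge-\log(1+e^{-m_u}),\qquad\text{and also}\qquad-\log(1-\eta^c_{u\to v})\ge m_u-\log k.$$
On any properly colored graph we thus have, for c ≠ i,
$$(Bf(h))^i_{v\to w}-(Bf(h))^c_{v\to w}\ \ge\sum_{u\in V_c\cap N(v)\setminus w}(m_u-\log k)\ -\sum_{u\in N(v)\setminus w}\log(1+e^{-m_u}).\tag{3.5}$$
In the present case the right side is at least $(d-1)(m-\log k)-De^{-m}\ge(d-1)m/2$. Since d ≥ 8 and θ ∈ {1, 1/d}, we get $(1-\theta)m+\theta(d-1)m/2\ge5m/4$. ∎

*Proof of Theorems 1 and 2.* Suppose that x is κ-feasible. By Proposition 11 and Lemma 13, $\operatorname{mar}(h(t^*))\ge m_0$. For $v\in V_i$, the sum in Step 3 is then at most $De^{-m_0}<d/2$ for color i. For every other color it is at least $d(1-ke^{-m_0})>d/2$. So v receives color i. Proposition 12 supplies the probabilities. ∎

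### 3.3 Proof of Proposition 9

We use the standard block decomposition of B (see [17]). In any graph,
$$BS=SA-T,\qquad BT=S\Delta,\qquad\text{where }\Delta=\operatorname{diag}(\deg(v)-1).\tag{3.6}$$
Here Δ = (D−1)I, $S^{\mathsf T}S=T^{\mathsf T}T=DI$ and $S^{\mathsf T}T=A$.

Choose an orthogonal eigenbasis of A. Let it contain **1** and k−1 further vectors that are constant on the classes. These k−1 vectors have eigenvalue −d, and we call them *planted*. For a basis vector φ with eigenvalue α, put $U_\varphi=\operatorname{span}(S\varphi,T\varphi)$. These spaces are mutually orthogonal and B-invariant. By (3.6), the eigenvalues of B on $U_\varphi$ are roots of $z^2-\alpha z+D-1$.

Let K be the operator that reverses arcs, so that $B=ST^{\mathsf T}-K$. The orthogonal complement of all the $U_\varphi$ is K-invariant, and on it B = −K is symmetric with eigenvalues ±1. Thus B is an orthogonal direct sum of blocks of dimension at most two. The block $U_{\mathbf 1}$ is one-dimensional, with eigenvalue D−1.

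For planted φ, (3.3) and (3.6) show that $(S+T/\mu)\varphi$ and $(S+T/\mu')\varphi$ are eigenvectors of B with eigenvalues −μ and −μ′. This proves S1.

Put $c_0=\min\{(1-\varepsilon)/2,\ 1/(4(k-1))\}$, so that $\mu-c_0d\ge d/2$. Consider an eigenvalue z of B other than −μ on the planted blocks. In case (a), exclude $U_{\mathbf 1}$ as well. By R2 or R2⁻, one of the following applies.

- z ∈ {1, −1, −μ′}, or z comes from $|\alpha|\le2\sqrt{D-1}$, in which case $|z|=\sqrt{D-1}$. Then $|z|\le d/2\le\mu-c_0d$.
- z comes from $2\sqrt{D-1}<|\alpha|\le\varepsilon d$. Then $|z|\le\frac12\bigl(|\alpha|+\sqrt{\alpha^2-4(D-1)}\bigr)\le\mu-c_0d$.
- We are in case (b), and z comes from $2\sqrt{D-1}<\alpha\le D$. Then z ∈ [1, D−1]. The corresponding eigenvalue $1-1/d-z/D$ of L has modulus at most 1−θ.

So in each case the corresponding eigenvalue of L has modulus at most $\Lambda-\theta c_0d/(k-1)$. As θd ≥ 1, we have Λ ≤ kθd/(k−1). This modulus is therefore at most $q_0\Lambda$, where $q_0=1-c_0/k$.

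In case (b) put Γ = Λ. Then Γ/Λ² is bounded away from 1 by (3.4). In case (a) put Γ = (D−1)/(k−1) ≥ Λ, so that
$$\Gamma/\Lambda^2=(k-1)\mu'/\mu .$$
This ratio is less than 1 if and only if μ′ < d/k. That inequality holds for $d\ge k^2$, because $z^2-dz+D-1$ takes the negative value $D(1-d/k^2)-1$ at z = d/k. By (3.3) the ratio tends to 0 as d → ∞, so it is bounded away from 1 uniformly in d. In both cases we can fix $q\in(q_0,1)$ with $\Gamma\le q^3\Lambda^2$.

Bring each block of L into triangular form by a unitary change of basis. If the diagonal entries are a and b, then the off-diagonal entry of the t-th power has modulus at most $\|L\|_{2\to2}\sum_{j<t}|a|^j|b|^{t-1-j}$. Also $\|L\|_{2\to2}=O(\Lambda)$ by (3.4). Hence $L^t$ has norm

- $O(\Lambda^t)$ on the planted blocks,
- $\Gamma^t$ on $U_{\mathbf 1}$ in case (a), and
- $O((q\Lambda)^t)$ on all other blocks.

Together with Lemma 8(i), this proves S2.

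For S3, write $x=\bar x+\varphi+x'$, where φ equals $\bar x_i-\bar x$ on $V_i$. We have
$$S\varphi=c_+(S+T/\mu)\varphi+(1-c_+)(S+T/\mu')\varphi .$$
Thus $y=Sx-c_+(S+T/\mu)\varphi$ is the sum of a (−μ′)-eigenvector of B and a vector orthogonal to the planted blocks. Both have 2-norm O(n). In case (a), F1 gives $y\perp U_{\mathbf 1}$. Hence
$$\|L^ty\|_*=O(n(q\Lambda)^t)=O(n^2q^t)\,c_+\nu\Lambda^t.$$
The remaining part of $Sx-c_+\nu r$ is $c_+(S+T/\mu)(\varphi-\nu p)$. It lies in $\mathcal E$ and in the Λ-eigenspace of L, and by F2 its norm is at most $2\kappa c_+\nu$. ∎

### 3.4 Proof of Proposition 10

Let $h[a,b]\in\mathcal E$ be the vector that equals $ap_i+bp_j$ on the arcs from $V_i$ to $V_j$. Then ρr = h[ρ, ρ/μ]. If b ≥ 0, the margin of h[a,b] is a−b. Consider the convex cone
$$\mathcal C=\{(a,b):a\ge\mu b\ge0\}.$$
We show that for $(a,b)\in\mathcal C$,
$$Bf(h[a,b])=h[\tilde a,\tilde b],\qquad (\tilde a,\tilde b)\in\mathcal C,\qquad \tilde a-\tilde b\ge\frac{\mu}{k-1}(a-b).\tag{3.7}$$
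By (3.2) and convexity, Φ then preserves the cone and multiplies a−b by at least Λ. Since ρ−ρ/μ ≥ ρ/2, the proposition follows.

Put
$$X=\log\frac{e^a+e^b+k-3}{e^b+k-2},\qquad Y=\log\frac{e^a+e^b+k-3}{e^a+k-2}.$$
Then $f(ap_l+bp_i)=-Xp_l-Yp_i$ for l ≠ i. We sum this over the arcs that enter $v\in V_i$, omitting one that comes from $V_j$. Using $\sum_{l\ne i}p_l=-p_i$, we obtain
$$\tilde a=dX-(D-1)Y,\qquad\tilde b=X .$$

Let $\gamma=e^b/(e^b+k-2)$, and note that γ ≥ 1/(k−1). The function $s\mapsto\log(e^s+k-2)$ is convex, and its derivative at b is γ. Therefore
$$X-Y=\log\frac{e^a+k-2}{e^b+k-2}\ge\gamma(a-b).$$
On the other hand, a ≥ b ≥ 0 and $e^b-1\le be^b$ give
$$0\le Y\le\frac{e^b-1}{e^a+k-2}\le\gamma b .$$
Since a−b ≥ (μ−1)b, these two bounds imply X ≥ μY ≥ 0. Now d = μ+μ′ and D−1 = μμ′ yield
$$\tilde a-\mu\tilde b=\mu'(X-\mu Y)\ge0,$$
$$\tilde a-\tilde b=\mu(X-Y)+(\mu'-1)(X-\mu Y)\ge\mu\gamma(a-b).$$
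This proves (3.7). ∎

### 3.5 Proof of Proposition 11

We choose a small constant $\rho^*$, then a small κ, and then a large C. The implied constants do not depend on these choices unless we say so. Put
$$\rho_t=c_+\nu\delta\Lambda^t,\qquad z(t)=\Phi^t(\rho_0r),\qquad w_t=2\kappa+Nq^t,$$
where N = O(n²) is such that S3 reads $\|L^t(h(0)-z(0))\|_*\le w_t\rho_t$.

Let τ be the first t with $\rho_t>\rho^*$. We have $\delta/n\le\rho_0=O(\delta)$. So (3.4) gives τ = O(log(1/δ)), as well as τ ≥ (C/2) log n once C is large. Increasing C, we may assume that $Nq^{\tau-1}\le\kappa$. Since $q^3\Lambda^2\ge1$, we have qΛ ≥ 1, and so $q^t\rho_t$ is nondecreasing. It follows that
$$(1+w_t)\rho_t\le3\rho^*\qquad(t<\tau).\tag{3.8}$$

We claim that for all t ≤ τ,
$$\|z(t)\|_*\le3\rho_t,\qquad\|h(t)-z(t)\|_*\le2w_t\rho_t.\tag{3.9}$$
This holds for t = 0. Assume that it holds at all times before t. By (3.2) and S1,
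$$z(t)=\rho_tr+\sum_{s<t}L^{t-1-s}\theta B\,g(z(s)),$$
$$h(t)-z(t)=L^t(h(0)-z(0))+\sum_{s<t}L^{t-1-s}\theta B\bigl(g(h(s))-g(z(s))\bigr).$$
By S2, Lemma 8(i) and (3.4), the operator $L^i\theta B$ has ∗-norm $O(\Gamma^i\Lambda)$. Put i = t−1−s, so that $\rho_s=\Lambda^{-i}\rho_{t-1}$ and $w_s\le q^{-i}w_{t-1}$.

By Lemma 8(ii), the first sum has norm
$$O\Bigl(\Lambda\rho_{t-1}^2\sum_{i\ge0}(\Gamma/\Lambda^2)^i\Bigr)=O(\rho^*)\rho_t.$$
By Lemma 8(ii) and (3.8), the second sum has norm
$$O\Bigl(\sum_{s<t}\Gamma^{t-1-s}\Lambda(1+w_s)w_s\rho_s^2\Bigr)
=O\Bigl((1+w_{t-1})\rho_{t-1}\,w_{t-1}\rho_t\sum_{i\ge0}\Bigl(\frac{\Gamma}{q^2\Lambda^2}\Bigr)^i\Bigr)=O(\rho^*)\,w_t\rho_t .$$
Thus (3.9) holds at time t if $\rho^*=\rho^*(k,\varepsilon)$ is small enough. In particular, $\|h(\tau)-z(\tau)\|_\infty\le6\kappa\rho_\tau$.

By (3.4) there is j = j(k,ε) with $\Lambda^j\rho^*\ge4m_0$. By (3.1) and (3.4), the map Φ is O(Λ)-Lipschitz in the maximum norm. Hence, if κ = κ(k,ε) is small enough,
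$$\|h(\tau+j)-z(\tau+j)\|_\infty\le O(1)^j\,6\kappa\rho_{\tau+j}\le\rho_{\tau+j}/8 .$$
Proposition 10 now gives $\operatorname{mar}(h(\tau+j))\ge\rho_{\tau+j}/4\ge m_0$. Finally, τ+j ≤ C log(1/δ) for large C. ∎

### 3.6 Proof of Proposition 12

In Algorithm 5 the seeds lie in distinct classes with probability $\pi_k$. In that case, number the classes so that $v_a\in V_a$. The mean of $x^0$ on $V_i$ is $(k/n)(e_i-e_k)$ for every i, including i = k. Subtracting the overall mean gives $\bar x=0$ and $\bar x_i=(k/n)p_i$. So x is κ-feasible with ν = k/n.

For the independent initialization, let $N_{ia}$ count the vertices $v\in V_i$ with a(v) = a. Write $N_{ia}=n/k^2+\sqrt n\,s_i^a$. Then $s_i\in W$ and $\bar x_i=ks_i/\sqrt n$. Condition F2 holds with $\nu=n^{-1/2}$ whenever $|ks_i-p_i|\le\kappa/2$ for all i.

By Stirling's formula, each table $(N_{ia})$ in this range has probability $\Omega(n^{-k(k-1)/2})$. There are $\Omega(n^{k(k-1)/2})$ such tables, which settles case (b). Since $\sum_ip_i=0$, there are $\Omega(n^{(k-1)^2/2})$ such tables whose column sums all equal n/k. For these $\bar x=0$, which settles case (a). ∎

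## 4 Proof of Corollary 3

We use two published results.

- For a fixed connected D-regular multigraph and fixed ε′ > 0, w.h.p. all new adjacency eigenvalues of a uniformly random lift of growing order have modulus at most $2\sqrt{D-1}+\varepsilon'$ [5]. The new eigenvalues are those on the vectors that sum to zero on every fibre.
- For fixed d ≥ 3, a uniformly random d-regular bipartite graph is contiguous to the union of d random perfect matchings conditioned to be disjoint [19]. That is, the same events hold w.h.p. in the two models.

Take as the base graph $K_k$ with every edge repeated d times. Its random lift places d independent perfect matchings between any two fibres, and it is simple with probability bounded away from 0. Contiguity is preserved under finite products. Hence w.h.p. $G^{\rm eq}_{n,d,k}$ satisfies $\|A\xi\|\le(2\sqrt{D-1}+o(1))\|\xi\|$ for all ξ orthogonal to the vectors $\mathbf 1_{V_i}$.

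The bound on the discriminant in Section 3.1 gives $2\sqrt{D-1}\le d\sqrt{1-1/(4(k-1)^2)}$. So w.h.p. the graph is (k,d,ε)-regular for some ε = ε(k) < 1, and Theorem 1 applies. ∎

## 5 Proof of Theorem 4

### 5.1 Preliminaries and Notation

In this section θ = 1, the degree d is large and fixed, and n → ∞. Constants in O(·) and Ω(·) depend only on k. Put $\sigma=d^{-1/8}$.

The operators A, B, S, T, Δ now refer to G′, which has maximum degree at most 2D. Let $\bar A$ be the expected adjacency matrix of $G=G^{\rm plant}_{n,d,k}$. We normalize the norms: $\|x\|_j^j=n^{-1}\sum_v|x_v|^j$ on vertices and $\|h\|_j^j=(Dn)^{-1}\sum_e|h_e|^j$ on arcs. In these norms S and T have norm O(1), and B has norm O(d).

Adding or removing one edge of G changes at most 8D edges of G′. By the Efron–Stein inequality, a function of G that changes by at most b under such an operation has variance $O(dnb^2)$.

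Let Z be the set of vertices that have fewer than 0.9d neighbors in G′ in some class other than their own.

**Lemma 14.** *W.h.p. $|Z|\le e^{-\Omega(d)}n$, $\|A-\bar A\|_{2\to2}=O(\sqrt d)$ and $\|A-\bar A\|_{4\to4}=O(\sigma^2d)$.*

*Proof.* By Chernoff bounds, a given vertex lies in Z or has degree above 2D with probability $e^{-\Omega(d)}$. The variance bound shows that the corresponding counts are concentrated.

Le, Levina and Vershynin [15] prove the following for independent edges with probabilities at most $d_1/n$. With probability at least 1−1/n, if the edges at any set of at most $10n/d_1$ vertices are deleted and the remaining maximum degree is $d_2$, then the resulting adjacency matrix is within $O(\sqrt{d_1}+\sqrt{d_2})$ of the original expectation in spectral norm. Taking $d_1=dk$ gives the second bound.

The third bound follows by Riesz–Thorin interpolation with $\|A-\bar A\|_{\infty\to\infty}\le3D$. ∎

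We assume these bounds from now on. In particular, $|\mathcal A|\ge0.8Dn$.

### 5.2 The Linearized Iteration

On pairs of vertex vectors, with the norm $\|x\|_4+\|y\|_4$, define
$$M(x,y)=\bigl(Ax/d-\Delta y/d^{3/2},\ x/\sqrt d\bigr),\qquad R(x,y)=Sx-Ty/\sqrt d .$$
By (3.6), BR = dRM. Let $Q_0(x,y)=(\bar x,0)$. Let $Q_1(x,y)=(\varphi,0)$, where φ equals $\bar x_i-\bar x$ on $V_i$, and let $Q_2=I-Q_0-Q_1$. These projections have norm O(1), and Lemma 14 gives
$$M=(k-1)Q_0-Q_1+O(\sigma^2).$$
Integrate the resolvent of M over the circles of radius 1/100 around k−1, −1 and 0. This yields spectral projections $\Pi_i=Q_i+O(\sigma^2)$ of M that sum to I. The ranks of $\Pi_0$ and $\Pi_1$ are 1 and k−1, and
$$M\Pi_0=\zeta_0\Pi_0\ \text{ with }1.99\le|\zeta_0|\le k,\qquad\|M^t\Pi_1\|=O(1.01^t),\qquad\|M^t\Pi_2\|=O(100^{-t}).\tag{5.1}$$

Without R1, the k−1 eigenvalues near −1 need not coincide. If they differed noticeably, one of them would dominate after many iterations. The next lemma rules this out.

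**Lemma 15.** *W.h.p. there is a real $\zeta=1+O(\sigma^2)$ such that $\|(M+\zeta)\Pi_1\|=O(\log^{-2}n)$.*

*Proof.* We approximate $\Pi_1$ by McWeeny's iteration [18]. Put $X_0=M(M-k+1)/k$ and $X_{j+1}=3X_j^2-2X_j^3$. These operators commute with $\Pi_1$, and $X_0=\Pi_1+O(\sigma^2)$. Expanding on the range and the kernel of $\Pi_1$ gives $\|X_{j+1}-\Pi_1\|=O(\|X_j-\Pi_1\|^2)$.

Let j be least with $2^j\ge\log\log n$. Then $\|X_j-\Pi_1\|\le\log^{-2}n$. Both $X_j$ and $MX_j$ are deterministic polynomials in M of degree at most $m=O((\log\log n)^2)$. The moduli of their coefficients sum to $e^{O(m)}$.

For X equal to either of them, consider the k×k matrix with entries
$$\frac kn\bigl\langle(\mathbf 1_{V_i},0),X(\mathbf 1_{V_l},0)\bigr\rangle,$$
where the inner product is not normalized. The absolute row and column sums of M are O(1). Changing one edge of G changes the entries of M by O(1) in total. It therefore changes our matrix by at most $e^{O(m)}/n=n^{-1+o(1)}$. So w.h.p. the matrix is within $n^{-1/3}$ of its expectation.

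By the symmetry of the classes, this expectation is a linear combination of the identity and the all-ones matrix. Consequently there are real a, a′ with
$$Q_1\Pi_1Q_1=aQ_1+O(\log^{-2}n),\qquad Q_1M\Pi_1Q_1=a'Q_1+O(\log^{-2}n).$$
Here $a=1+O(\sigma^2)$ and $a'=-1+O(\sigma^2)$. Put ζ = −a′/a and $Y=(M+\zeta)\Pi_1$. Then
$$Y=\Pi_1Y\Pi_1=Q_1YQ_1+O(\sigma^2\|Y\|),$$
and so $\|Y\|\le2\|Q_1YQ_1\|=O(\log^{-2}n)$. ∎

**Lemma 16.** *With probability at least $\pi_k-O(\sigma)$, and after renumbering the classes, the vector x of Algorithm 5 satisfies*
$$\Pi_1(x,0)=\frac kn\bigl((p,0)+O(\sigma)\bigr),\qquad\|M^t\Pi_0(x,0)\|=O(k^t\,0.51^{t^*})\quad\text{for all }t\ge0.$$

*Proof.* Each seed equals a given vertex v with probability $\deg(v)/|\mathcal A|\le3/n$. Apply Lemma 14 to the vectors $\mathbf 1_{V_j}$. It shows that all but O(σn) vertices have (1+O(σ))d neighbors in each other class. So the seeds lie in distinct classes with probability $\pi_k-O(\sigma)$. In that case $Q_1(x^0,0)=(k/n)(p,0)$, as in Section 3.6.

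The operator $\Pi_1-Q_1$ has rank O(1) and norm O(σ²). It is therefore a sum of O(1) operators $X\mapsto\psi(X)u$ with ‖u‖ = 1 and ‖ψ‖ = O(σ²). Evaluating ψ at a vector of signs gives $\sum_v|\psi(\mathbf 1_v,0)|=O(\sigma^2)$. Hence
$$\mathbb E\|(\Pi_1-Q_1)(x^0,0)\|=O(\sigma^2/n).$$
The constant subtracted in Step 1 has expected modulus O(1/n), and $\|\Pi_1(\mathbf 1,0)\|=O(\sigma^2)$. Markov's inequality now proves the first assertion.

For the second, let $\psi_0(X)=(Dn)^{-1}\sum_e(RX)_e$, a functional of norm O(1). Step 1 ensures that
$$\sum_e(B^{t^*}Sx)_e=\sum_v\omega_vx_v=0,$$
that is, $\psi_0(M^{t^*}(x,0))=0$. The range of $\Pi_0$ is spanned by a vector $(\mathbf 1,0)+O(\sigma^2)$, so on this range $|\psi_0(X)|\ge\|X\|/2$. As ‖(x,0)‖ = O(1), (5.1) yields $|\zeta_0|^{t^*}\|\Pi_0(x,0)\|=O(1.01^{t^*})$. The assertion follows. ∎

### 5.3 The Nonlinear Iteration

Assume the conclusions of Lemmas 15 and 16. Put $\lambda=\zeta d/(k-1)$ and $\rho_t=(k\delta/n)\lambda^t$. Let τ be the first t with $\rho_t\ge\sigma$. Then $\log n\le\tau\le\log(1/\delta)$.

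**Lemma 17.** *There is $m\ge d^{7/8}/k$ such that $\|h(\tau+1)-mSp\|_2=O(\sigma m)$.*

*Proof.* Consider the linear iterates
$$\xi(t)=\Bigl(\frac{-B}{k-1}\Bigr)^th(0)=\delta\Bigl(\frac d{k-1}\Bigr)^tR(-M)^t(x,0).$$
For t ≤ τ, Lemma 15 gives $(-M)^t\Pi_1=\zeta^t(\Pi_1+o(1))$. By (5.1) and Lemma 16,
$$\|\xi(t)-\rho_tSp\|_4=\rho_t\cdot O\bigl(\sigma+n\,50^{-t}+n(2k)^t0.51^{t^*}\bigr).$$
The last term in the bracket is o(1) if C = C(k) is large. Since $n\le e^\tau$, we obtain
$$\|\xi(t)\|_4=O(50^{\tau-t}\rho_t),\qquad\|\xi(\tau)-\rho_\tau Sp\|_4=O(\sigma\rho_\tau).$$

Next, $h(t+1)-\xi(t+1)=B\bigl(f(h(t))-f(\xi(t))\bigr)+Bg(\xi(t))$. So (3.1) gives
$$\|h(t+1)-\xi(t+1)\|_2\le O(d)\bigl(\|h(t)-\xi(t)\|_2+\|\xi(t)\|_4^2\bigr).$$
We iterate this bound and use λ = Ω(d) and $\rho_\tau\le\lambda\sigma$:
$$\|h(\tau)-\xi(\tau)\|_2\le\rho_\tau^2\sum_{j\ge1}\bigl(O(d)\,50^2/\lambda^2\bigr)^j=O(\rho_\tau^2/d)=O(\sigma\rho_\tau).$$
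Thus $\|h(\tau)-\rho_\tau Sp\|_2=O(\sigma\rho_\tau)$.

Finally, $f(\rho_\tau p_i)=-up_i$, where by convexity
$$u=\log\frac{e^{\rho_\tau}+k-2}{k-1}\ge\frac{\rho_\tau}{k-1}.$$
By (3.6) and Lemma 14, $\|BSp+dSp\|_2=O(\sqrt d)$. One more application of Bf therefore proves the lemma with m = du. ∎

*Proof of Theorem 4.* It remains to show that the errors shrink and stay small. The argument is a real-valued version of the recoloring analysis in [2].

For t > τ put $m_t=m(d/4)^{t-\tau-1}$. Let $y_t(e)\ge0$ be the least number such that the margin of h(t) on the arc e is at least $m_t(1-y_t(e))$. Put
$$s_t(v)=\frac1d\sum_{u\in N(v)}y_t(u\to v),\qquad Y_t=(8s_t-2)_++4\cdot\mathbf 1_Z .$$
Lemma 17 gives $\|y_{\tau+1}\|_2=O(\sigma)$, and hence $\|Y_{\tau+1}\|_2=O(\sigma)$.

In (3.5) we have $\log(1+e^{-m_u})\le\log2+m_t\,y_t(u\to v)$. Since $m_t$ is large, every arc leaving v has margin at least
$$dm_t\bigl(\tfrac34-\mathbf 1_Z(v)-2s_t(v)\bigr)$$
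at time t+1. Therefore $y_{t+1}(v\to w)\le Y_t(v)$, and so $s_{t+1}\le AY_t/d$ entrywise.

If $\|Y_t\|_2\le1/(4k)$, then all entries of $\bar AY_t/d$ are at most 1/4. In that case $(8s_{t+1}-2)_+\le8|(A-\bar A)Y_t|/d$, and Lemma 14 yields
$$\|Y_{t+1}\|_2\le\tfrac12\|Y_t\|_2+e^{-\Omega(d)}.$$
By induction, $\|Y_t\|_2\le e^{-\Omega(d)}$ for all t ≥ τ+d. In particular this holds for $t=t^*-1$.

Call a vertex u *weak* if $Y_{t^*-1}(u)>1/2$. There are at most $e^{-\Omega(d)}n$ weak vertices. Every other vertex sends messages with margin at least m/2 at time $t^*$. The degrees are at most 2D, so all but $e^{-\Omega(d)}n$ vertices lie outside Z and have at most d/10 weak neighbors.

For such a vertex $v\in V_i$, the sum in Step 3 is at most $d/10+2De^{-m/2}<d/2$ for color i. For every other color it is at least $0.8d(1-ke^{-m/2})>d/2$. So v receives its planted color. ∎

## 6 Conclusion

On equitably colored graphs, damped BP finds the coloring for every d ≥ 4(k−1) whenever the planted eigenvalue is separated from the rest of the spectrum. Three questions remain open.

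1. In case (a), the condition $d\ge k^2$ prevents quadratic errors from exciting the oscillating mode. We have not shown that plain BP fails for $4(k-1)\le d<k^2$.
2. With the independent initialization, we obtain a constant success probability for damped BP. Does a single run succeed with probability 1−o(1)?
3. Theorem 4 needs a large d and the removal of high-degree vertices. Can both requirements be dropped, down to the Kesten–Stigum threshold predicted in [11]?
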